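\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\newcommand{\On}{\mathrm{Ord}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\HH}[1]{\mathrm{H}_{#1}}
\newcommand{\Sig}{\mathbf{\Sigma}_1}
\newcommand{\SO}{\mathbf{\Sigma}_1(\mathrm{Ord})}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\fr}{{}^\frown}
\DeclareMathOperator{\col}{Col}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\otp}{otp}

\title{$\Sigma_1$-Definable Closed Unbounded Sets at All Limit Cardinals}
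\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Starting from a measurable cardinal, Ben-Neria and L\"ucke built a model in which every closed unbounded subset of $\omega_\omega$ that is $\Sigma_1$-definable from ordinals and elements of $\HH{\omega_\omega}$ contains almost all $\omega_n$. We show that the corresponding statement can hold at all uncountable limit cardinals at once. It follows from a condensation property that, in our model, every set definable in this way possesses. We also prove that the existence of a non-stationary $\Sig$-stationary subset of $\omega_{\omega_1}$ is equiconsistent with a measurable cardinal of Mitchell order $\omega_1$, and we answer two questions of Ben-Neria and L\"ucke.
\end{abstract}

\maketitle

\section{Introduction}

The collection of all clubs in a cardinal can be much richer than the collection of those with a simple definition. Ben-Neria and L\"ucke \cite{BL} measure this difference by asking which sets meet all simply definable clubs. We use their notions in the following form.

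\begin{definition}
Let $\kappa$ be an uncountable cardinal.
\begin{enumerate}
\item A set $E\subseteq\kappa$ is a \emph{$\SO$-subset of $\kappa$} if it is the unique solution of a $\Sigma_1$-formula with parameters in $\HH{\kappa}\cup\On$. It is a \emph{$\Sig$-subset} if the parameters can be taken from $\HH{\kappa}\cup\{\kappa\}$. If $E$ is also closed and unbounded, we call it a \emph{$\SO$-club} or a \emph{$\Sig$-club}.
\item A subset of $\kappa$ is \emph{$\SO$-stationary} if it meets every $\SO$-club, and \emph{$\Sig$-stationary} if it meets every $\Sig$-club.
\end{enumerate}
\end{definition}

At a limit of measurable cardinals, every unbounded set of cardinals is $\SO$-stationary \cite[Theorem 4.7]{BL}. Other restrictions on $\Sigma_1$-definability at large cardinals and their limits were found by Welch \cite{Wel}, L\"ucke and M\"uller \cite{LM}, and Schlutzenberg \cite{Sch}. The principal forcing result of Ben-Neria and L\"ucke obtains the same conclusion at $\omega_\omega$, from the optimal assumption of one measurable cardinal \cite[Theorem 5.3]{BL}. Its proof rests on finite changes to a Prikry sequence, and it treats a single cardinal of countable cofinality. The case of $\omega_{\omega_1}$ is raised in \cite[Question 6.4]{BL}, in terms of the lightface version of the next property.

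\begin{definition}\label{def:strong}
A cardinal $\kappa$ is \emph{strongly measurable with respect to $\SO$-clubs} if some inner model $W$ of $\ZFC$ contains a filter $F$ with the following properties: in $W$, it is the intersection of a non-empty family of fewer than $\kappa$ non-principal $\kappa$-complete ultrafilters on $\kappa$, and every $\SO$-club in $\kappa$ includes an element of $F$.\footnote{In \cite{BL}, the definable clubs are said to be generated by $F$. One cannot demand in addition that every element of $F$ includes a definable club. Each element of $F$ would then include the closure of another one, so $F$ would be contained in the club filter of $W$. This contradicts Solovay's splitting theorem in $W$.}
\end{definition}

Our results are the following.

\begin{itemize}
\item Relative to a cardinal $\lambda$ that is Woodin and $(\lambda+2)$-strong, it is consistent that for \emph{every} uncountable limit cardinal $\kappa$, every unbounded set of cardinals below $\kappa$ is $\SO$-stationary, and $\kappa$ is strongly measurable with respect to $\SO$-clubs. In the same model, all $\SO$-subsets of limit cardinals satisfy a form of condensation (Theorem \ref{thm:global}).

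\item The strong measurability of $\omega_{\omega_1}$ with respect to $\SO$-clubs is equiconsistent with a measurable cardinal of Mitchell order $\omega_1$. So is the existence of a non-stationary $\Sig$-stationary subset of $\omega_{\omega_1}$ (Theorem \ref{thm:equi}). Hence \cite[Question 6.4]{BL} has a positive answer.

\item In a generic extension of $L$, no uncountable ordinal below $\omega_\omega$ is the unique solution of a $\Sigma_1$-formula with parameter $\omega_\omega$ (Theorem \ref{thm:L}). Hence this property does not imply that $0^\#$ exists, which answers \cite[Question 6.1]{BL}.
\end{itemize}

By \cite[Corollary 5.2]{BL}, uncountably many measurable cardinals suffice to have a non-stationary $\Sig$-stationary set at \emph{some} singular cardinal of uncountable cofinality. The second result therefore shows that moving this phenomenon to $\omega_{\omega_1}$ raises its consistency strength, whereas moving it to $\omega_\omega$ in the countable case does not. It also gives a lower bound for the first result, whose exact strength we do not determine.

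We take one basic idea from \cite[Lemma 5.9]{BL}. If we collapse along a generic sequence, then the resulting model contains collapse extensions along denser sequences, and a unique solution of a $\Sigma_1$-formula must be the same in all of them. Two obstacles arise in uncountable cofinality. Closed collapses do not add the infinite blocks that we need to insert into the sequence, and successors of singular cardinals are not affected by finite changes. We overcome both by inserting blocks over an \emph{ultrapower} of the ground model. For the first result, the inserted block is the transitive collapse of a part of the actual generic object. For the second, it is the critical sequence of an iteration.

Section \ref{sec:prelim} introduces the condensation property and the forcing. The three results are proved in Sections \ref{sec:global}, \ref{sec:equi} and \ref{sec:L}, and Section \ref{sec:open} states two problems.

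\section{Preliminaries}\label{sec:prelim}

A partial order is \emph{$\mu$-closed} if descending sequences of length less than $\mu$ have lower bounds. We write $\PP/p$ for the cone below $p$, and we speak of generic filters over $V$ in the usual way. By coding parameters, every $\SO$-subset of $\kappa$ is the unique solution of a $\Sigma_1$-formula $\varphi(\cdot,\gamma,z)$, where $\gamma$ is an ordinal and $z$ is a bounded subset of $\kappa$.

\subsection{Condensation}

The next property is modelled on G\"odel's condensation lemma.

\begin{definition}
Let $\kappa$ be an uncountable limit cardinal. A set $E\subseteq\kappa$ \emph{condenses} if there are an infinite $\mu<\kappa$ and a function $f:[\kappa]^{<\omega}\to\kappa$ such that
\[ \beta\in E \iff \otp(X\cap\beta)\in E \]
holds whenever $\mu\subseteq X\subseteq\kappa$, the set $X$ is closed under $f$, and $\beta\in X$.
\end{definition}

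By using Skolem functions, it suffices to check the equivalence for $\beta\in X\cap\kappa$, where $X$ ranges over the elementary submodels of some large $\HH{\chi}$ that include a fixed set of size less than $\kappa$.

\begin{lemma}\label{lem:cardinals}
A club in $\kappa$ that condenses contains all sufficiently large cardinals below $\kappa$.
\end{lemma}

\begin{proof}
Let $\mu$ and $f$ witness that the club $C$ condenses. Let $\theta\in(\mu,\kappa)$ be a cardinal and let $\alpha<\theta$. Pick $\beta\in C$ above $\alpha$, and let $X$ be the closure of $\mu\cup(\alpha+1)\cup\{\beta\}$ under $f$. Then $\otp(X\cap\beta)\in C\cap(\alpha,\theta)$. So $\theta$ is a limit point of $C$.
\end{proof}

\subsection{Extender embeddings}

A \emph{$\delta$-embedding} is a definable elementary embedding $j:V\to M$ into a transitive class that has critical point $\delta$ and satisfies
\[ M=\{j(f)(a)\mid f:V_\delta\to V,\ a\in j(V_\delta)\}. \]
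It is determined by the set $j\restriction V_{\delta+1}$, which we call its extender.

The following lemma is a version for extenders of a lemma of Kunen. Versions for linear iterations appear in \cite[Lemma 4.9]{BL} and \cite[Section 2.2]{Sch}.

\begin{lemma}\label{lem:fixed}
Let $\kappa$ be an uncountable strong limit cardinal. For every ordinal $\gamma$ there is $\mu<\kappa$ such that $j(\gamma)=\gamma$ for all $\delta$-embeddings $j$ with $\mu<\delta$ and $j(\delta)<\kappa$.
\end{lemma}

\begin{proof}
Suppose that $\gamma$ is the least counterexample. Choose a $\delta_0$-embedding $e:V\to M$ with $\delta_0\neq\cof(\kappa)$, $e(\delta_0)<\kappa$ and $e(\gamma)>\gamma$. Then $e$ maps $\kappa$ into $\kappa$ and is continuous at $\kappa$, so $e(\kappa)=\kappa$. The least counterexample in $M$ is $e(\gamma)$. Hence some $\mu<\kappa$ satisfies the conclusion for $\gamma$ in $M$.

Choose a $\delta$-embedding $j:V\to N$ with $\mu,e(\delta_0)<\delta$, $j(\delta)<\kappa$ and $j(\gamma)>\gamma$. In $M$, the map $e(j)$ is an $e(\delta)$-embedding that sends its critical point below $\kappa$. So $e(j)(\gamma)=\gamma$.

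Write $\gamma=e(f)(b)$ with $f:V_{\delta_0}\to\On$ and $b\in e(V_{\delta_0})$. The extender of $e$ lies in $V_\delta$ and is fixed by $j$. Therefore the pair $(j(f),b)$ represents $j(\gamma)$ in the ultrapower of $N$ by this extender. The ordinals of that ultrapower embed, preserving order, into those of the ultrapower of $V$. Since $e(j)$ fixes $b$, we get
\[ j(\gamma)\leq e(j(f))(b)=e(j)(e(f))(b)=e(j)(e(f)(b))=\gamma, \]
a contradiction.
\end{proof}

We will apply extenders from $V$ to Prikry-type extensions of $V$, as Gitik and Shelah do in \cite{GS}.

\begin{lemma}\label{lem:extend}
Let $j$ be a $\delta$-embedding, and let $W$ be a generic extension of $V$ with the same $V_{\delta+1}$. Then there is a unique $\delta$-embedding $J$ of $W$ that agrees with $j$ on $V_{\delta+1}$. The action of $J$ on the ordinals does not change if we pass to a generic extension of $W$ without new $\delta$-sequences of ordinals.
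\end{lemma}

\begin{proof}
Form the ultrapower of $W$ from the pairs $(f,a)$ with $f:V_\delta\to W$ in $W$ and $a\in j(V_\delta)$. Suppose that the pairs $(f_n,a_n)$ form a descending sequence. Let $B$ be the tree of all $\langle x_0,\ldots,x_n\rangle\in V_\delta$ with $f_0(x_0)\ni\cdots\ni f_n(x_n)$. Then $B$ is a well-founded tree in $V$, so $j(B)$ has a rank function. But $\langle a_n\mid n<\omega\rangle$ is a branch through $j(B)$.

So the ultrapower is well-founded. Its embedding $J$ agrees with $j$ on $V_{\delta+1}$, because all functions from $V_\delta$ to $V_\delta$ in $W$ lie in $V$. Its action on the ordinals only depends on the functions from $V_\delta$ to $\On$.
\end{proof}

\subsection{Radin forcing and collapses}

Let $\vec U=\langle U(\alpha,\xi)\mid\alpha\leq\Omega,\ \xi<o(\alpha)\rangle$ be a coherent sequence with $o(\Omega)>0$. Thus $U(\alpha,\xi)$ is a normal measure on $\alpha$, and its ultrapower map sends $\vec U$ to a sequence whose measures on $\alpha$ are exactly $\langle U(\alpha,\xi')\mid\xi'<\xi\rangle$. Put $F(\alpha)=\bigcap_{\xi<o(\alpha)}U(\alpha,\xi)$ if $o(\alpha)>0$, and $F(\alpha)=\{\emptyset\}$ otherwise.

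We use Mitchell's version \cite{Mit82} of Radin forcing. Let $\nu\geq\omega_1$ be a cardinal and let $\zeta\in(\nu,\Omega]$ be inaccessible. A condition in $\RR(\nu,\zeta)$ is a sequence
\[ p=\langle(\alpha_0,A_0),\ldots,(\alpha_n,A_n)\rangle \]
with $\nu=\alpha_{-1}<\alpha_0<\cdots<\alpha_n=\zeta$, where, for $0\leq k\leq n$, the cardinal $\alpha_k$ is inaccessible and $A_k\in F(\alpha_k)$ is a set of inaccessibles above $\alpha_{k-1}$. To extend $p$, one shrinks the sets $A_k$ and adds pairs $(\alpha,B)$ such that $\{\alpha\}\cup B$ is included in some $A_k$. The extension is \emph{direct} if no pairs are added. The \emph{generic set} of a generic filter consists of the ordinals $\alpha_k$ occurring in its conditions.

\begin{fact}[{see \cite{Mit82} and \cite[Section 5]{Git}}]\label{fact:radin}
${}$
\begin{enumerate}
\item $\RR(\nu,\zeta)$ preserves cardinals, satisfies the $\zeta^+$-chain condition and has the Prikry property. If $\mu$ is the least measurable cardinal above $\nu$, then the direct extension order is $\mu$-closed and no bounded subsets of $\mu$ are added.
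\item If $s\in\RR(\nu,\alpha)$ and $q\in\RR(\alpha,\zeta)$, then concatenation is an isomorphism from $\RR(\nu,\alpha)/s\times\RR(\alpha,\zeta)/q$ to $\RR(\nu,\zeta)/s\fr q$.
\item The generic set $c$ is closed. Its limit points are the $\alpha\in c$ with $o(\alpha)>0$, and for these, every set in $F(\alpha)$ includes a final segment of $c\cap\alpha$. The condition $p$ above is in the generic filter if and only if all $\alpha_k$ with $k\geq0$ lie in $c$ and every other element of $c$ lies in some $A_k$.
\item If $0<o(\zeta)<\omega_1$, then $\otp(c\cap\zeta)\geq\omega^{o(\zeta)}$. If $o(\zeta)=\omega_1$ and $o(\alpha)<\omega_1$ for all $\alpha<\zeta$, then $\otp(c\cap\zeta)=\omega_1$. If $o(\zeta)=\zeta^+$, then $\zeta$ remains inaccessible.
\end{enumerate}
\end{fact}

We call the elements of $c$ that are not limit points \emph{successor points}. By (1) and (2), they remain inaccessible in the extension.

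We regard $\col(\mu,\lambda)$ as the tree ${}^{<\mu}\lambda$. If $x$ is a closed set of infinite cardinals with a largest element, then $\CC(x)$ denotes the full support product of the orders $\col(\alpha^+,\alpha')$, where $\alpha<\alpha'$ are consecutive elements of $x$. This product is weakly homogeneous and $\min(x)^+$-closed. For $\alpha\in x$, it factors as $\CC(x\cap(\alpha+1))\times\CC(x\setminus\alpha)$.

\begin{fact}[{see \cite[Section 14]{Cum}}]\label{fact:absorb}
Let $\mu$ be regular, let $\lambda=\lambda^{<\mu}\geq\mu$, and let $\TT$ be a separative $\mu$-closed partial order of size at most $\lambda$. Then every $\col(\mu,\lambda)$-generic extension of $V$ contains a $\TT$-generic filter over $V$.
\end{fact}

The next lemma is an instance of Laver's term forcing argument (see \cite[Section 22]{Cum}).

\begin{lemma}\label{lem:term}
Let $x$ be as above, and let $\bS$ satisfy the $\min(x)^+$-chain condition. Assume that $\alpha'$ is inaccessible and greater than $|\bS|$ whenever $\alpha<\alpha'$ are consecutive in $x$. If $g\times H$ is generic for $\bS\times\CC(x)$, then $V[g,H]$ contains a filter that is generic over $V[g]$ for $\CC(x)^{V[g]}$.
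\end{lemma}

\begin{proof}
For each factor $\col(\alpha^+,\alpha')$, list the $\bS$-names for ordinals below $\alpha'$, up to forced equality, as $\langle\tau_\xi\mid\xi<\alpha'\rangle$. Given $u\in\CC(x)$, replace each entry $\xi$ of each coordinate by $\tau_\xi^g$, and call the result $u^g$.

Let $\dot D$ name a dense open subset of $\CC(x)^{V[g]}$, and let $u\in\CC(x)$. Choose a name $\dot v$ for an extension of $u^g$ in $\dot D$. By the chain condition, we can lengthen $\dot v$ so that the trivial condition decides the length of every coordinate. Then there is $w\leq u$ such that $\dot v$ is forced to equal $w^g$. It follows that $\{u^g\mid u\in H\}$ generates a generic filter.
\end{proof}

Let $\dot c$ name the generic set, and define
\[ \PP(\nu,\zeta)=\RR(\nu,\zeta)*\dot\CC(\{\nu\}\cup\dot c). \]
We identify $p\in\RR(\nu,\zeta)$ with the pair consisting of $p$ and the trivial condition. The following lemma describes what is needed to insert a block below the first point of the generic set.

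\begin{lemma}\label{lem:insert}
Let $G$ be $\RR(\nu,\Omega)$-generic with generic set $c$, and let $\rho=\min(c)$. Let $H^+$ be $\CC(c)$-generic over $V[G]$, and put $W=V[G,H^+]$. Suppose that $\zeta<\rho$, $s\in\RR(\nu,\zeta)$, $q\in G\cap\RR(\zeta,\Omega)$, and that $s\fr q$ forces in $\PP(\nu,\Omega)$ a $\Sigma_1$-statement $\psi$ with parameters from $V$. Then, in $W$, the product
\[ \PP(\nu,\zeta)/s\times\col(\zeta^+,\rho) \]
forces $\psi$.
\end{lemma}

\begin{proof}
The models $V$, $V[G]$ and $W$ have the same $V_\rho$. Let $(g*k)\times h$ be generic over $W$ for the displayed product, and let $d$ be the generic set of $g$. The cones below $q$ in $\RR(\nu,\Omega)$ and in $\RR(\zeta,\Omega)$ coincide. So $g$ and $G$ combine to an $\RR(\nu,\Omega)$-generic filter $G'$ over $V$ that contains $s\fr q$, has generic set $d\cup c$, and satisfies $V[G']=V[G,g]$.

The filter $h\times H^+$ is generic over $V[G']$ for $\CC(\{\zeta\}\cup c)^{V[G]}$. Lemma \ref{lem:term}, applied in $V[G]$, yields $H'\in W[g,h]$ that is generic over $V[G']$ for $\CC(\{\zeta\}\cup c)^{V[G']}$. As $k$ is generic over $W[g,h]$, the filter $G'*(k\times H')$ is $\PP(\nu,\Omega)$-generic over $V$. Thus $\psi$ holds in an inner model of $W[g,k,h]$, and hence in $W[g,k,h]$.
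\end{proof}

\subsection{The generic extension}\label{sub:model}

Let $G*H$ be $\PP(\omega_1,\Omega)$-generic over $V$, with generic set $c$. No subsets of $\omega_1$ are added. For $\nu\in c\cap\Omega$, let $G_\nu$ and $G^\nu$ be the filters induced by $G$ on $\RR(\omega_1,\nu)$ and $\RR(\nu,\Omega)$. Put
\[ \LL_\nu=\CC(\{\omega_1\}\cup(c\cap(\nu+1)))\in V[G_\nu], \]
and let $H_\nu$ and $H^\nu$ be the filters induced by $H$ on $\LL_\nu$ and $\CC(c\setminus\nu)$.

If $\nu$ is a successor point, then $|\LL_\nu|=\nu$, while $\CC(c\setminus\nu)$ is $\nu^+$-closed. So $\nu^+$ remains a cardinal, and all subsets of $\nu$ in $V[G,H]$ lie in $V[G_\nu,H_\nu]$. On the other hand, every cardinal of $V[G,H]$ in $(\omega_2,\Omega]$ is either a limit point of $c$ or of the form $(\alpha^+)^V$ with $\alpha\in c$. Therefore \emph{the uncountable limit cardinals of $V[G,H]$ up to $\Omega$ are the limit points of $c$}. The factorization also shows that $\Omega$ is inaccessible in $V[G,H]$ if it is inaccessible in $V[G]$.

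By the L\'evy--Solovay theorem, the part of $\vec U$ above $\nu$ generates a coherent sequence in $V[G_\nu]$, and $\RR(\nu,\Omega)$ is dense in the forcing defined from that sequence. Woodin cardinals above $\nu$ also remain Woodin. So we may use $V[G_\nu]$ as a ground model. The next lemma lets us move a small parameter there, in the form of a name.

\begin{lemma}\label{lem:reduce}
Let $\kappa$ be a limit point of $c$, let $\gamma$ be an ordinal, and let $z\in V[G,H]$ be a bounded subset of $\kappa$. Let $\Phi(z)$ be a statement true in $V[G,H]$ whose other parameters lie in $V$. Then there is $A\in F(\kappa)$ such that for all sufficiently large $\nu\in c\cap\kappa$ there are $r_0\in H_\nu$, a nice $\LL_\nu$-name $\dot z\in V[G_\nu]$ for $z\subseteq\nu$, and a condition
\[ p=\langle(\kappa,A\setminus(\nu+1))\rangle\fr p_1\in G^\nu \]
with the following properties over $V[G_\nu]$:
\begin{enumerate}
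\item[(a)] In $\RR(\nu,\Omega)$, the condition $p$ forces that $j(\gamma)=\gamma$ for all $\delta$-embeddings $j$ with $\nu<\delta$ and $j(\delta)<\kappa$.
\item[(b)] In $\PP(\nu,\Omega)$, the condition $p$ forces that $r_0\Vdash_{\LL_\nu}\Phi(\dot z)$.
\end{enumerate}
Here $p_1$ is empty if $\kappa=\Omega$.
\end{lemma}

\begin{proof}
The cardinal $\kappa$ is a strong limit in $V[G]$. Choose a successor point $\nu_0<\kappa$ with $z\subseteq\nu_0$ that exceeds the bound given by Lemma \ref{lem:fixed} in $V[G]$. Then $z$ has a nice $\LL_{\nu_0}$-name $\dot z$ in $V[G_{\nu_0}]$. Since $\CC(c\setminus\nu_0)$ is weakly homogeneous, some $r_0\in H_{\nu_0}$ forces $\Phi(\dot z)$ in the whole collapse product over $V[G]$.

Fix $\RR(\omega_1,\nu_0)$-names for $r_0$ and $\dot z$. Take a condition in $G$ that forces these facts and in which $\nu_0$ and a pair $(\kappa,A)$ occur. Let $p_1$ be its part above $\kappa$. By Fact \ref{fact:radin}(2), every $\nu\in c\cap\kappa$ above the ordinals less than $\kappa$ that occur in this condition is as required.
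\end{proof}

We will use repeatedly that, for a set-sized partial order, the assertion that a condition forces a given $\Sigma_1$-statement is itself $\Sigma_1$.

\section{Woodin cardinals and $\Sigma_1$-stationary sets}\label{sec:global}

This section proves our main theorem.

\begin{theorem}\label{thm:global}
Assume that some cardinal $\lambda$ is Woodin and $(\lambda+2)$-strong. Then a rank initial segment of a generic extension is a model of $\ZFC$ in which the following hold for every uncountable limit cardinal $\kappa$:
\begin{enumerate}
\item Every $\SO$-subset of $\kappa$ condenses.
\item Every unbounded set of cardinals below $\kappa$ is $\SO$-stationary.
\item $\kappa$ is strongly measurable with respect to $\SO$-clubs.
\end{enumerate}
\end{theorem}

The first two lemmas refer to the model of Section \ref{sub:model}.

\begin{lemma}\label{lem:condense}
If a limit point $\kappa$ of $c$ is Woodin in $V$, then, in $V[G,H]$, every $\SO$-subset of $\kappa$ condenses.
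\end{lemma}

\begin{proof}
Suppose that $\varphi(\cdot,\gamma,z)$ defines a counterexample. Let $\Phi(z)$ say that this formula has exactly one solution, and that the solution is a subset of $\kappa$ that does not condense. Apply Lemma \ref{lem:reduce} at a large successor point $\nu$, and put $\LL=\LL_\nu$.

For the rest of the proof, $V$ denotes $V[G_\nu]$, and we discard the remaining generic filters. So we have a partial order $\LL$ of size $\nu$, a condition $r_0\in\LL$, a name $\dot z$, and a condition $p=\langle(\kappa,A)\rangle\fr p_1\in\RR(\nu,\Omega)$ satisfying (a) and (b). We will contradict (b) by finding generic filters through $p$ and $r_0$ for which the solution condenses.

For $r\in\LL$ and $\beta<\kappa$, consider the $\Sigma_1$-statements
\begin{align*}
\psi_0(r,\beta)&:\quad r\Vdash_\LL\exists x\,(\varphi(x,\gamma,\dot z)\wedge\beta\notin x),\\
\psi_1(r,\beta)&:\quad r\Vdash_\LL\exists x\,(\varphi(x,\gamma,\dot z)\wedge\beta\in x).
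\end{align*}
After replacing $p_1$ by a direct extension, we may assume the following:
\begin{itemize}
\item[$(*)$] If $t\in\RR(\nu,\kappa)$, $q_1\leq p_1$, and $t\fr q_1$ forces $\psi_e(r,\beta)$ in $\PP(\nu,\Omega)$, then so does $t\fr p_1$.
\end{itemize}
Indeed, for each tuple $(t,r,\beta,e)$, Fact \ref{fact:radin}(2) gives a sentence of the forcing language of $\RR(\kappa,\Omega)$ that is forced by $q_1$ exactly when $t\fr q_1$ forces $\psi_e(r,\beta)$. There are at most $2^\kappa$ tuples, so one direct extension decides all these sentences.

Let $T\subseteq V_\kappa$ be the set of tuples $u=(s,\zeta,r,\beta,e)$ such that $\beta<\zeta<\kappa$, $o(\zeta)=0$, $s\in\RR(\nu,\zeta)$, and there is a set $B_u$ for which
\[ s\fr\langle(\kappa,B_u)\rangle\fr p_1 \]
is a condition forcing $\psi_e(r,\beta)$ in $\PP(\nu,\Omega)$. Fix such a set $B_u$ for each $u\in T$, and write $\bS_s=\PP(\nu,\zeta)/s$. The last pair of $s$ is $(\zeta,\emptyset)$, so $\RR(\nu,\zeta)/s$ has size less than $\zeta$. With a canonical choice of names, $\bS_s$ is therefore an element of $V_{\zeta+\omega}$ of size $\zeta$.

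Since $\kappa$ is Woodin, there is $\delta\in(\nu,\kappa)$ with the following property (see \cite[Theorem 26.14]{Kan}). For every inaccessible $\zeta\in(\delta,\kappa)$ there is a $\delta$-embedding $j_\zeta:V\to M_\zeta$ such that $\zeta+\omega<j_\zeta(\delta)<\kappa$, $V_{\zeta+\omega}\subseteq M_\zeta$, and
\[ j_\zeta(T)\cap V_{\zeta+\omega}=T\cap V_{\zeta+\omega},\qquad j_\zeta(\vec U)\restriction(\zeta+1)=\vec U\restriction(\zeta+1). \]
Note that $\LL,\dot z\in V_\delta$. Define
\[ A^*=\Bigl(A\cap\bigcap_{u\in T\cap V_\delta}B_u\Bigr)\setminus(\delta+1)\in F(\kappa),\qquad q=\langle(\kappa,A^*)\rangle\fr p_1\leq p. \]
Let $(G*H)\times L$ be generic for $\PP(\nu,\Omega)\times\LL$ with $q\in G$ and $r_0\in L$. Put $N=V[G,H,L]$ and $z=\dot z^L$, and let $E\subseteq\kappa$ be the unique solution of $\varphi(\cdot,\gamma,z)$ in $N$. Let $c$ be the generic set of $G$, and let $\rho=\min(c)>\delta$. Factor $H$ as $H^-\times H^+$, where $H^-$ is generic for $\col(\nu^+,\rho)$ and $H^+$ is generic for $\CC(c)$. Finally, put $W=V[G,H^+]$.

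By the choice of $A^*$ and Lemma \ref{lem:insert}, the model $W$ satisfies:
\begin{itemize}
\item[$(**)$] If $(s,\zeta,r,\beta,e)\in T\cap V_\delta$, then $\bS_s\times\col(\zeta^+,\rho)$ forces $\psi_e(r,\beta)$ and adds no subsets of $\nu$.
\end{itemize}
The last assertion holds because $\bS_s$ adds no subsets of $\nu$ and has size $\zeta$, while the second factor is $\zeta^+$-closed.

Now work in $N$, where the symbols $V_\alpha$ keep referring to the ground model. Let $\chi$ be large. Let $X\prec\HH{\chi}$ include $V_{\delta+1}$ and contain $G$, $H$, $L$, $T$, $E$ and the sequence of the extenders of the maps $j_\zeta$. This requires $X$ to include a fixed set of size less than $\kappa$. Fix $\beta\in X\cap\kappa$ and put $\bar\beta=\otp(X\cap\beta)$. Let $e=1$ if $\beta\in E$, and $e=0$ otherwise. It remains to show that $\bar\beta\in E$ if and only if $e=1$.

\begin{claim*}
There is a tuple $u=(s,\zeta,r,\beta,e)\in T\cap X$ such that $r\in L$ and $s$ is an initial segment of a condition in $G$.
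\end{claim*}

\begin{proof}[Proof of the Claim]
Some $r\in L$ satisfies $\psi_e(r,\beta)$ in $V[G,H]$. Since the collapse product is weakly homogeneous, this statement is forced by a condition in $G$ below $q$. We may extend this condition within $G$ so that its last ordinal below $\kappa$ is a successor point $\zeta>\beta$. Let $s$ be its part below $\kappa$. By $(*)$, we have $(s,\zeta,r,\beta,e)\in T$. Elementarity gives such a tuple in $X$.
\end{proof}

Fix this tuple, and write $j=j_\zeta$. The models $V$ and $W$ have the same $V_{\delta+1}$, so Lemma \ref{lem:extend} yields a $\delta$-embedding $J:W\to W'$ that agrees with $j$ on $V_{\delta+1}$. The filter $H^+$ adds no $\delta$-sequences to $V[G]$. Hence (a) and the same lemma give $J(\gamma)=\gamma$.

By the choice of $j$, we have $u\in J(T\cap V_\delta)$, and $W'$ computes $\bS_s$ correctly from $J(\vec U)$. Applying $J$ to $(**)$, we see that, in $W'$, the product
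\begin{equation}\label{eq:product}
\bS_s\times\col(\zeta^+,J(\rho))
\end{equation}
forces $\psi_e(r,\beta)$ and adds no subsets of $\nu$. Define
\[ Y=\{J(f)(a,\zeta)\mid f\in W\text{ is a function on }V_\delta\times\delta,\ a\in X\cap V_\zeta\}. \]
As $X\cap V_\zeta$ is closed under pairing, $Y$ is an elementary submodel of $W'$. It includes the range of $J$ and the set $(X\cap V_\zeta)\cup\{\zeta\}$. So it contains $u$ and $\bS_s$. Every element of $Y\cap j(V_\delta)$ has the form $j(f)(a,\zeta)$ with $f\in V_{\delta+1}\subseteq X$ and $a\in X$. Therefore
\begin{equation}\label{eq:hull}
Y\cap j(V_\delta)\subseteq X\cap V\qquad\text{and}\qquad Y\cap\zeta=X\cap\zeta.
\end{equation}

Let $\sigma:Y\to W^*$ be the transitive collapse, and put $i=\sigma\circ J$ and $\bar\zeta=\sigma(\zeta)$. Then $W^*$ is an inner model of $N$, and $i:W\to W^*$ is elementary and fixes $V_\delta$ pointwise. We have $i(\gamma)=\gamma$, because $\gamma\leq i(\gamma)\leq J(\gamma)$. By \eqref{eq:hull}, we have $\sigma(\beta)=\bar\beta$. We next find, in $N$, generic filters for the images under $\sigma$ of both factors of \eqref{eq:product}.

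\begin{claim*}
$N$ contains a $\sigma(\bS_s)$-generic filter $\bar g$ over $W^*$.
\end{claim*}

\begin{proof}[Proof of the Claim]
The filter $G*H$ induces an $\bS_s$-generic filter $g$ over $V$, and $g\in X$. There is a bijection from $\zeta$ to $\bS_s$ in $Y$. By \eqref{eq:hull}, it lies in $X$, and so $X\cap\bS_s=Y\cap\bS_s$. If $D\in Y$ is dense in $\bS_s$, then $D\in X\cap V$. Hence $g$ meets $D$, and by elementarity it does so at an element of $X\cap\bS_s\subseteq Y$. Elementarity also shows that $g\cap X$ is directed. Thus $\bar g=\sigma[g\cap Y]$ is generic over $W^*$.
\end{proof}

\begin{claim*}
$N$ contains a filter $h$ that is generic over $W^*$ for $\col(\bar\zeta^+,i(\rho))^{W^*}$.
\end{claim*}

\begin{proof}[Proof of the Claim]
In $W$, let $\TT$ be the full support product of the orders $\col(\alpha^+,\rho)$ for inaccessible $\alpha\in(\nu,\delta)$. It is $\nu^+$-closed and has size $\rho$. By Fact \ref{fact:absorb}, the model $W[H^-]$ contains a $\TT$-generic filter $K$ over $W$. Let $h$ be the filter generated by the directed set $\{i(t)(\bar\zeta)\mid t\in K\}$.

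Let $D\in W^*$ be a dense open subset of $\col(\bar\zeta^+,i(\rho))^{W^*}$. Write $D=i(f)(\bar a,\bar\zeta)$, where $\bar a$ has rank less than $\bar\zeta$. For each inaccessible $\alpha\in(\nu,\delta)$, let $D_\alpha$ be the intersection of those sets $f(x,\alpha)$ with $x\in V_\alpha$ that are dense open in $\col(\alpha^+,\rho)$. There are at most $\alpha$ such sets, so $D_\alpha$ is dense. Hence there is $t\in K\cap\prod_\alpha D_\alpha$, and then $i(t)(\bar\zeta)\in D$.
\end{proof}

In $W^*$, the order $\sigma(\bS_s)$ has size $\bar\zeta$, and $h$ adds no subsets of $\bar\zeta$. So $\bar g\times h$ is generic over $W^*$ for the image of \eqref{eq:product}. The map $\sigma$ fixes $\LL$, $r$, $\dot z$ and $\gamma$. It follows that $W^*[\bar g,h]$ satisfies $\psi_e(r,\bar\beta)$ and has the same subsets of $\nu$ as $V$.

Since $|\LL|=\nu$, the filter $L$ is generic over $W^*[\bar g,h]$. As $r\in L$, the model $W^*[\bar g,h,L]$ contains a solution $x$ of $\varphi(\cdot,\gamma,z)$ such that $\bar\beta\in x$ if and only if $e=1$. This model is included in $N$ and $\varphi$ is $\Sigma_1$, so $x=E$. We conclude that $E$ condenses in $N$, contradicting (b).
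\end{proof}

\begin{lemma}\label{lem:groundclub}
If a limit point $\kappa$ of $c$ is Woodin in $V$, then every $\SO$-club in $\kappa$ of $V[G,H]$ includes a club from $V$.
\end{lemma}

\begin{proof}
Let the club $C$ be defined by $\varphi(\cdot,\gamma,z)$. By Lemmas \ref{lem:cardinals} and \ref{lem:condense}, there is $\mu<\kappa$ such that this formula has a solution containing all cardinals in $(\mu,\kappa)$. Apply Lemma \ref{lem:reduce} to this statement to get $A\in F(\kappa)$. We show that $(\alpha^+)^V\in C$ for all sufficiently large $\alpha\in A$ with $o(\alpha)=0$. This suffices, because these ordinals form an unbounded set in $V$ and $C$ is closed.

If $\alpha\in c$, then $(\alpha^+)^V$ is a cardinal of $V[G,H]$ and we are done. Otherwise $\nu<\alpha<\rho$ for consecutive points $\nu,\rho$ of $c$. Take $r_0$, $\dot z$ and $p_1$ for $\nu$ from Lemma \ref{lem:reduce}, and put
\[ s=\langle(\alpha,\emptyset)\rangle,\qquad q=\langle(\kappa,A\setminus(\alpha+1))\rangle\fr p_1\in G^\nu. \]
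The condition $s\fr q$ extends $p$ and makes $\alpha$ a successor point. So, over $V[G_\nu]$, it forces the $\Sigma_1$-statement
\[ r_0\Vdash_{\LL_\nu}\exists x\,(\varphi(x,\gamma,\dot z)\wedge(\alpha^+)^V\in x). \]
By Lemma \ref{lem:insert}, this statement is forced by $\col(\nu^+,\alpha)\times\col(\alpha^+,\rho)$ over $V[G,H^\rho]$. By Fact \ref{fact:absorb} and upward absoluteness, it holds in $V[G,H^\nu]$. The filter $H_\nu$ is generic over this model and contains $r_0$. Hence $(\alpha^+)^V\in C$.
\end{proof}

We still need a suitable coherent sequence. It is given by Mitchell's usual construction, restricted to Woodin cardinals.

\begin{lemma}\label{lem:sequence}
Under the assumption of Theorem \ref{thm:global}, there is a coherent sequence with $o(\Omega)=\Omega^+$ such that every $\alpha$ with $o(\alpha)>0$ is Woodin.
\end{lemma}

\begin{proof}
Define $\vec U$ below $\lambda$ by recursion. If $\alpha$ is not Woodin, put $o(\alpha)=0$. If $\alpha$ is Woodin, consider the sequences of normal measures on $\alpha$ of length at most $\alpha^+$ that coherently extend $\vec U\restriction\alpha$, and choose one that is maximal under end-extension. It suffices to find $\Omega<\lambda$ with $o(\Omega)=\Omega^+$. Suppose there is none.

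Let $j:V\to M$ have critical point $\lambda$, with $V_{\lambda+2}\subseteq M$. Then $\lambda$ is Woodin in $M$. So the sequence $w$ of measures on $\lambda$ in $j(\vec U)$ is maximal in $M$ and has length less than $\lambda^+$. Let $U\in M$ be the normal measure derived from $j$. The factor map from the ultrapower by $U$ to $M$ fixes all subsets of $\lambda$ and all ordinals up to $\lambda^+$. Hence $w$ is also the sequence of measures on $\lambda$ in $j_U(\vec U)$. Since $M$ computes $j_U(\vec U)$ correctly, $w\fr\langle U\rangle$ contradicts the maximality of $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Form $V[G,H]$ using the sequence from Lemma \ref{lem:sequence}. Then $\Omega$ is inaccessible in $V[G,H]$. So $\HH{\Omega}^{V[G,H]}$ is a rank initial segment that satisfies $\ZFC$. It is $\Sigma_1$-elementary in $V[G,H]$, and hence its $\SO$-subsets of a cardinal $\kappa$ are $\SO$-subsets of $\kappa$ in $V[G,H]$.

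Every uncountable limit cardinal $\kappa<\Omega$ is a limit point of $c$, and is therefore Woodin and measurable in $V$. Now (1) is Lemma \ref{lem:condense}, and (2) follows by Lemma \ref{lem:cardinals}. For (3), let $B\in V$ be a bounded subset of $\Omega$ that codes the $V_{\kappa+2}$ of $V$. By Lemma \ref{lem:groundclub}, the inner model $L_\Omega[B]$ and the single measure $U(\kappa,0)$ satisfy Definition \ref{def:strong}.
\end{proof}

\section{An equiconsistency result}\label{sec:equi}

At $\omega_{\omega_1}$, we can find the exact strength of part (3) of Theorem \ref{thm:global}, and of part (2) restricted to sets of limit cardinals.

\begin{theorem}\label{thm:equi}
Over $\ZFC$, the four statements below have the same consistency strength:
\begin{enumerate}
\item There is a measurable cardinal of Mitchell order $\omega_1$.
\item $\omega_{\omega_1}$ is strongly measurable with respect to $\SO$-clubs.
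\item Every unbounded set of limit cardinals below $\omega_{\omega_1}$ is $\SO$-stationary.
\item Some non-stationary subset of $\omega_{\omega_1}$ is $\Sig$-stationary.
\end{enumerate}
\end{theorem}

\subsection{The upper bound}

Strong embeddings are no longer available, so we produce the inserted block by iterating measures. The genericity of critical sequences for Magidor forcing goes back to Dehornoy \cite{Deh}; see also \cite{Fuc} and \cite{Hay}. We verify it with Mitchell's criterion.

\begin{fact}[{\cite{Mit82}; see also \cite[Theorem 2.17]{BG}}]\label{fact:mitchell}
Let $d\subseteq(\nu,\zeta]$ be a closed set of $V$-inaccessibles with maximum $\zeta$, lying in an outer model. Assume that its isolated points have order $0$ and its limit points have positive order. Assume also that, for every limit point $\alpha$ of $d$ and every $B\subseteq\alpha$ in $V$, we have $B\in F(\alpha)$ if and only if $B$ includes a final segment of $d\cap\alpha$. Then $d$ is the generic set of an $\RR(\nu,\zeta)$-generic filter over $V$.
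\end{fact}

\begin{lemma}\label{lem:upper}
Assume that $\kappa=\Omega$, that $o(\kappa)=\omega_1$, and that $o(\alpha)<\omega_1$ for all $\alpha<\kappa$. Then, in the model $V[G,H]$ of Section \ref{sub:model}, we have $\kappa=\omega_{\omega_1}$, and every $\SO$-club in $\kappa$ includes a club from $V$.
\end{lemma}

\begin{proof}
The first assertion holds because $c\cap\kappa$ has order type $\omega_1$. Let the club $C$ be defined by $\varphi(\cdot,\gamma,z)$. There is a function $b:\omega_1\to\omega_1$, necessarily in $V$, such that this formula has a solution meeting the interval $(\omega_\eta,\omega_{b(\eta)})$ for every $\eta<\omega_1$. Apply Lemma \ref{lem:reduce} to this statement to get $A\in F(\kappa)$. For $0<\xi<\omega_1$, coherence shows that
\[ A_\xi=\{\delta\in A\mid o(\delta)=\xi\text{ and }A\cap\delta\in F(\delta)\}\in U(\kappa,\xi). \]
Let $D\in V$ be the club of common limit points of the sets $A_\xi$ below $\kappa$. It includes a final segment of $c\cap\kappa$. We show that, for all sufficiently large $\beta<\kappa$, the set $C$ meets $(\beta,\alpha)$, where $\alpha$ is the least element of $D$ above $\beta$. Since $C$ is closed, it then includes a final segment of $D$.

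Let $\nu\leq\beta<\rho$, where $\nu$ and $\rho$ are consecutive points of $c$. Then $\alpha\leq\rho$. Take $r_0$, $\dot z$ and $p$ for $\nu$ from Lemma \ref{lem:reduce}. Consider any extension of $V[G_\nu]$ by $\PP(\nu,\Omega)\times\LL_\nu$ in which the new generic set lies above $\beta$. Its cardinals in $(\omega_2,\beta]$ are among the elements of the countable set $c\cap(\nu+1)$ and their successors in $V$. So there is $\eta_0<\omega_1$ such that $\beta<\omega_{\eta_0}$ holds in all these extensions. Choose a countable $\xi>b(\eta_0)$ and $\delta\in A_\xi\cap(\beta,\alpha)$, and put
\[ s=\langle(\delta,A\cap(\beta,\delta))\rangle,\qquad q=\langle(\kappa,A\setminus(\delta+1))\rangle\in G^\nu. \]
Then $s\fr q\leq p$. By Fact \ref{fact:radin}(4), extensions through $s\fr q$ also satisfy $\omega_\xi\leq\delta$. Hence $s\fr q$ forces in $\PP(\nu,\Omega)$ the $\Sigma_1$-statement
\[ \psi(\delta):\quad r_0\Vdash_{\LL_\nu}\exists x\,(\varphi(x,\gamma,\dot z)\wedge x\cap(\beta,\delta)\neq\emptyset). \]
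Put $W=V[G,H^\rho]$. By Lemma \ref{lem:insert}, applied over $V[G_\nu]$, the product
\begin{equation}\label{eq:second}
\PP(\nu,\delta)/s\times\col(\delta^+,\rho)
\end{equation}
forces $\psi(\delta)$ over $W$.

The measures on cardinals in $(\nu,\delta]$ generate a coherent sequence in $W$, which we also call $\vec U$. Let $\ell(\eta)$ be the last exponent in the Cantor normal form of $\eta$, with $\ell(0)=0$. Put $\tau=\omega^\xi$. Form the linear iteration $\langle W_\eta,i_{\eta,\eta'}\mid\eta\leq\eta'\leq\tau\rangle$ of $W$ that uses, at stage $\eta<\tau$, the measure $i_{0,\eta}(\vec U)(\delta_\eta,\ell(\eta))$ on $\delta_\eta=i_{0,\eta}(\delta)$. Write $i=i_{0,\tau}$, $W^*=W_\tau$ and $d=\{\delta_\eta\mid\eta\leq\tau\}$.

The map $i$ is a $\delta$-embedding with $i(\delta)<(2^\delta)^+<\alpha$, and its extender lies in $V[G]$. So Lemma \ref{lem:extend} and (a) give $i(\gamma)=\gamma$.

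\begin{claim*}
The set $d$ is the generic set of an $i(\RR(\nu,\delta))$-generic filter $g$ over $W^*$ with $i(s)\in g$. Moreover, $W^*[g]$ is closed under $\nu$-sequences in $W$.
\end{claim*}

\begin{proof}[Proof of the Claim]
By coherence, $\delta_\eta$ has order $\ell(\eta)$ in $W^*$, and its measures there are its first $\ell(\eta)$ measures in $W_\eta$. Let $\eta\leq\tau$ be a limit ordinal and let $B\subseteq\delta_\eta$ lie in $W^*$. For all large $\eta'<\eta$, the set $B$ is in the range of $i_{\eta',\eta}$, and so
\[ \delta_{\eta'}\in B\iff B\in i_{0,\eta}(\vec U)(\delta_\eta,\ell(\eta')). \]
For large $\eta'<\eta$ we have $\ell(\eta')<\ell(\eta)$, and every value below $\ell(\eta)$ is taken cofinally often. Fact \ref{fact:mitchell} now yields $g$. Since $A\cap(\beta,\delta)\in F(\delta)$, its image under $i$ contains $\delta_\eta$ for all $\eta<\tau$. Thus $i(s)\in g$.

Every ordinal has the form $i(f)(a)$ with $a$ a finite subset of $d$. Given a $\nu$-sequence of such pairs $(f,a)$ in $W$, the sequence of the functions $i(f)$ lies in $W^*$, because $\nu<\delta$. So does the sequence of the positions of the sets $a$ within $d$, because it has rank less than $\delta$. Hence the represented sequence of ordinals lies in $W^*[g]$.
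\end{proof}

By the claim, $\QQ=\CC(\{\nu\}\cup d)^{W^*[g]}$ is $\nu^+$-closed in $W$. It has size less than $\rho$. By Fact \ref{fact:absorb}, the model $V[G,H^\nu]$ contains a filter $k\times K$ that is generic over $W$ for $\QQ\times\col(\delta^+,\rho)$.

The set $i[K]$ generates an $i(\col(\delta^+,\rho))$-generic filter $h$ over $W^*$. Indeed, given a dense open set $i(f)(a)$, the filter $K$ meets the intersection of the at most $\delta$ dense open sets in the range of $f$. In $W^*$, the order $i(\RR(\nu,\delta))$ satisfies the $i(\delta)^+$-chain condition and $i(\col(\delta^+,\rho))$ is $i(\delta)^+$-closed. So $g$ and $h$ are mutually generic by Easton's lemma. Finally, $k$ is generic over $W[K]$, which includes $W^*[g,h]$.

Therefore $(g*k)\times h$ is generic over $W^*$ for the image of \eqref{eq:second} under $i$. As $i$ fixes $\LL_\nu$, $r_0$, $\dot z$, $\beta$ and $\gamma$, the statement $\psi(i(\delta))$ holds in $W^*[g,k,h]$, and hence in $V[G,H^\nu]$. Adding $H_\nu$, we see that $C$ meets $(\beta,i(\delta))\subseteq(\beta,\alpha)$.
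\end{proof}

\subsection{The lower bound}

In this subsection, assume that no inner model has a measurable cardinal of Mitchell order $\omega_1$, and let $\kappa=\omega_{\omega_1}$.

We use Mitchell's core model $K$ for sequences of measures. In our premice, a measure on $\delta$ is indexed by the $\delta^{++}$ of its ultrapower. The index thus lies below the image of $\delta$, and it is at most the $\delta^{++}$ of the premouse. A \emph{mouse} is an iterable premouse.

\begin{fact}[{see \cite{Mit10} and \cite{Zem}}]\label{fact:core}
${}$
\begin{enumerate}
\item The initial segments of $K$ are mice, and the class of mice is $\Sigma_1$-definable from the parameter $\omega_1$.
\item The coiteration of two mice is linear and terminates. Its indices increase. On each side, the critical points increase and there are finitely many drops. One side has no drop and ends with an initial segment of the last model of the other side.
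\item (Mitchell \cite{Mit87}, Cox \cite{Cox}) If $\delta>\omega_2$ is regular in $K$ and $\omega<\cof(\delta)<|\delta|$, then $\delta$ has Mitchell order at least $\cof(\delta)$ in $K$.
\end{enumerate}
\end{fact}

By (3) and our assumption, every $K$-regular $\delta>\omega_2$ has cofinality $\omega$ or $|\delta|$. In particular, $\lambda=\cof(\kappa)^K$ is less than $\kappa$. Fix a limit cardinal $\mu$ with $\lambda,\omega_2<\mu<\kappa$.

Call a mouse $Q$ \emph{suitable} if it has the following properties:
\begin{itemize}
\item $Q$ is a model of $\ZFC^-$ with largest cardinal $\kappa$.
\item $Q|\mu=K|\mu$ and $\cof(\kappa)^Q=\lambda$.
\item For every regular $\theta\in(\mu,\kappa)$, the $Q$-singular ordinals are stationary in $\theta$.
\end{itemize}
For such $Q$, let $e^Q:\lambda\to\kappa$ be the first cofinal function in its order of construction. This function may depend on $Q$, but the approximate positions of its values do not.

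\begin{lemma}\label{lem:compare}
Let $P$ and $Q$ be suitable, let $\eta\in(\mu,\kappa)$ be a limit cardinal and let $\xi<\lambda$. Then $e^P(\xi)<\eta$ if and only if $e^Q(\xi)<\eta$.
\end{lemma}

\begin{proof}
Consider the part of the coiteration of $P$ and $Q$ that uses indices below $\kappa$. Continue it trivially, so that we have models $P_\alpha$ and $Q_\alpha$ for all $\alpha\leq\kappa$, with iteration maps $i^P_{\alpha,\alpha'}$ and $i^Q_{\alpha,\alpha'}$. All critical points are at least $\mu$. If the $Q$-side has no drop before stage $\alpha$, then counting representing functions gives
\begin{equation}\label{eq:count}
|i^Q_{0,\alpha}(\beta)|\leq|(\beta^+)^Q|+|\alpha|\qquad\text{for all infinite }\beta<\kappa.
\end{equation}
The same holds for the $P$-side.

Let $\theta\in(\mu,\kappa)$ be regular. Say that a side \emph{reaches $\theta$} if there are $\alpha,\beta<\theta$ such that the side has no drop in $[\alpha,\theta)$, we have $i_{\alpha,\alpha'}(\beta)<\theta$ for all $\alpha'\in[\alpha,\theta)$, and $i_{\alpha,\theta}(\beta)\geq\theta$. In this case there is a club of $\delta<\theta$ such that $i_{\delta,\theta}$ has critical point $\delta$ and sends it to $\theta$. In particular, all indices used before stage $\theta$ are below $\theta$. The usual proof of the comparison lemma shows that at most one side reaches $\theta$, since otherwise both sides would apply the same measure on some such $\delta$.

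\begin{claim*}
A side that drops at an index below $\theta$ reaches $\theta$.
\end{claim*}

\begin{proof}[Proof of the Claim]
After the drop and before stage $\theta$, all models on this side have size less than $\theta$. If the side moves cofinally often below $\theta$, then pressing down on the preimages of its critical points shows that it reaches $\theta$. Otherwise its models stabilize at a model of height less than $\theta$. This height bounds the indices, so the full coiteration terminates before stage $\theta$. But by Fact \ref{fact:core}(2), both last models have height greater than $\kappa$.
\end{proof}

\begin{claim*}
Neither side reaches $\theta$.
\end{claim*}

\begin{proof}[Proof of the Claim]
By symmetry, suppose that the $P$-side does. Then the $Q$-side does not, and so it has no drop before stage $\theta$. The models $P_\theta$ and $Q_\theta$ agree below $\theta$. Hence there is a club $D\subseteq\theta$ of ordinals that are inaccessible in $Q_\theta$.

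The ordinal $\theta$ has a preimage at some stage before $\theta$ on the $Q$-side. As this side does not reach $\theta$, there is $\alpha<\theta$ with $i^Q_{\alpha,\theta}(\theta)=\theta$. So $\theta$ is a limit cardinal in $Q_\alpha$.

We check that $\theta$ is a limit cardinal in $Q$. Otherwise $\theta=(\beta^+)^Q$ for a $Q$-cardinal $\beta$. By \eqref{eq:count} and the regularity of $\theta$, the ordinal $\beta^*=\sup i^Q_{0,\alpha}[\beta]$ is less than $\theta$. If $w\in Q$ well-orders $\beta$, then the restriction of $i^Q_{0,\alpha}(w)$ to $\beta^*$ is a well-order in $Q_\alpha$ that is at least as long as $w$. So $Q_\alpha$ has no cardinals in $(\beta^*,\theta)$, a contradiction.

Now \eqref{eq:count} shows that $i^Q_{0,\alpha}$ maps $\theta$ into $\theta$, and therefore so does $i=i^Q_{0,\theta}$. By suitability, some $\delta\in D$ is closed under $i$ and singular in $Q$. Let $a\in Q$ be cofinal in $\delta$, of order type less than $\delta$. Then $i(a)\cap\delta\in Q_\theta$ is cofinal in $\delta$, of order type at most $i(\otp(a))<\delta$. This contradicts $\delta\in D$.
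\end{proof}

By the two claims, there is no drop at an index below $\kappa$. Put $i^P=i^P_{0,\kappa}$ and $i^Q=i^Q_{0,\kappa}$. Given $\beta\in[\mu,\kappa)$, let $\theta=|\beta|^{+4}$. By \eqref{eq:count} and the second claim, $i^Q_{0,\theta}((\beta^{++})^Q)<\theta$. All later indices are at least $\theta$, so all later critical points on this side exceed $i^Q_{0,\theta}(\beta)$. Thus $i^Q(\beta)<|\beta|^{+4}$, and the same holds for $i^P$.

It follows that every limit cardinal in $(\mu,\kappa]$ is closed under both maps. Since they fix $\lambda+1$ pointwise, we get
\[ i^P(\kappa)=i^Q(\kappa)=\kappa,\qquad i^P(e^P)=i^P\circ e^P,\qquad i^Q(e^Q)=i^Q\circ e^Q. \]

The rest of the coiteration has critical points at least $\kappa$. In both $P_\kappa$ and $Q_\kappa$, the largest cardinal is $\kappa$ and it is singular. So any side that moves again drops. By Fact \ref{fact:core}(2), one of these two models is an initial segment of an iterate of the other, obtained with critical points at least $\kappa$. Its subsets of $\kappa$ therefore form an initial segment of those of the other model, in the order of construction. Hence the two models have the same first cofinal function from $\lambda$ to $\kappa$. So $i^P(e^P(\xi))=i^Q(e^Q(\xi))$. Since $\eta$ is closed under both maps, the lemma follows.
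\end{proof}

\begin{lemma}\label{lem:lower}
Every $\Sig$-stationary subset of $\omega_{\omega_1}$ is stationary.
\end{lemma}

\begin{proof}
Let $P=K|(\kappa^+)^K$. For each $\xi<\lambda$ with $e^P(\xi)\geq\mu^{+\omega}$, let $f(\xi)<\omega_1$ be the limit ordinal satisfying
\[ \omega_{f(\xi)}\leq e^P(\xi)<\omega_{f(\xi)+\omega}. \]
Then $f\in\HH{\kappa}$. Consider the pairs $(M,Q)$ such that $Q$ is a mouse with the first two properties of suitability, and $M$ is a transitive model of $\ZFC^-$ that contains $Q$ and $f$, computes $\omega_1$ correctly, and satisfies the following statements:
\begin{itemize}
\item $\kappa=\omega_{\omega_1}$.
\item Every $Q$-regular $\delta\in(\mu,\kappa)$ has cofinality $\omega$ or $|\delta|$.
\item $e^Q(\xi)<\omega_{f(\xi)+\omega}$ for all $\xi$ in the domain of $f$.
\end{itemize}
The class of these pairs is $\Sigma_1$-definable from parameters in $\HH{\kappa}\cup\{\kappa\}$, and it contains $(\HH{\kappa^{++}},P)$.

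For every such pair, $Q$ is suitable. To see this, let $\theta\in(\mu,\kappa)$ be regular. The model $M$ has only countably many cardinals below $\theta$, so it has a largest one, say $\nu$. Every sufficiently large $Q$-regular $\delta<\theta$ then has true cofinality $\omega$ or $\cof(\nu)$. One of $\omega_1$ and $\omega_2$ differs from $\cof(\nu)$, and the ordinals of that cofinality are stationary in $\theta$.

Now let $\xi$ be in the domain of $f$. Lemma \ref{lem:compare} gives
\[ \omega^M_{f(\xi)}\leq\omega_{f(\xi)}\leq e^Q(\xi)<\omega^M_{f(\xi)+\omega}. \]
Since $\omega_{f(\xi)}$ is a limit cardinal in $M$, it equals $\omega^M_{f(\xi)}$. So all these models $M$ compute the same set of cardinals $\omega_{f(\xi)}$. This set is cofinal in $\kappa$, and its closure $C_0$ in $\kappa$ is therefore a $\Sig$-club of order type $\omega_1$.

We finish as in \cite[Corollary 3.4]{BL}. If $C$ is any club in $\kappa$, then $C\cap C_0$ is determined by $C_0$ and a subset of $\omega_1$. Hence it is a $\Sig$-club included in $C$.
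\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equi}]
If (1) holds, then some inner model carries a coherent sequence as in Lemma \ref{lem:upper} (see \cite{Mit74}). In its generic extension, every $\SO$-club in $\kappa=\omega_{\omega_1}$ includes a ground model club. That club belongs to $U(\kappa,0)$, which gives (2). It also includes a final segment of $c\cap\kappa$, and hence contains all sufficiently large limit cardinals below $\kappa$, which gives (3).

Under (2), every $\SO$-club has order type $\omega_{\omega_1}$, so the set of ordinals that are not cardinals witnesses (4). Under (3), the set $\{\omega_{\alpha+\omega}\mid\alpha<\omega_1\}$ witnesses (4). Finally, by Lemma \ref{lem:lower}, statement (4) implies that (1) holds in an inner model.
\end{proof}

\section{Undefinability without small parameters}\label{sec:L}

The lower bound above uses parameters from $\HH{\kappa}$, as does the one in \cite[Theorem 5.3]{BL}. When $\omega_\omega$ is the only parameter, the undefinability of all uncountable ordinals below it needs no large cardinals.

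\begin{theorem}\label{thm:L}
There is a generic extension of $L$ in which no ordinal in $[\omega_1,\omega_\omega)$ is the unique solution of a $\Sigma_1$-formula with parameter $\omega_\omega$.
\end{theorem}

\begin{proof}
Work in $L$, and let $\kappa=\omega_{\omega_1}$. Let $\TT$ be the tree of finite increasing sequences of uncountable regular cardinals below $\kappa$. It has size $\omega_1$ and adds a sequence $\vec\nu=\langle\nu_n\mid n<\omega\rangle$ cofinal in $\kappa$. Follow it by the full support product
\[ \QQ(\vec\nu)=\col(\omega,\nu_0)\times\prod_{n<\omega}\col(\nu_n^+,\nu_{n+1}). \]
This product is weakly homogeneous. It turns $\nu_n^+$ into $\omega_{n+1}$ and $\kappa$ into $\omega_\omega$.

Call a $\Sigma_1$-formula $\varphi$ \emph{realized} if there are $s_\varphi\in\TT$ and $\alpha_\varphi<\kappa$ such that $s_\varphi$ forces that $\QQ(\vec\nu)$ forces $\varphi(\alpha_\varphi,\kappa)$. Fix such witnesses for each realized formula. Since $\cof(\kappa)=\omega_1$, some uncountable regular $\nu<\kappa$ lies above all ordinals occurring in them. Take a generic sequence $\vec\nu$ with $\nu_0=\nu$, and let $H$ be $\QQ(\vec\nu)$-generic over $L[\vec\nu]$.

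Suppose that $\alpha<\kappa$ is the unique solution of $\varphi(\cdot,\kappa)$ in $L[\vec\nu,H]$. By homogeneity, $\varphi$ is realized. The sequence $s_\varphi\fr\vec\nu$ is $\TT$-generic and generates the same model as $\vec\nu$. Moreover, $\QQ(s_\varphi\fr\vec\nu)$ arises from $\QQ(\vec\nu)$ by replacing the factor $\col(\omega,\nu)$ with another partial order of size at most $\nu$. By Fact \ref{fact:absorb}, the model $L[\vec\nu,H]$ contains a $\QQ(s_\varphi\fr\vec\nu)$-generic filter over $L[\vec\nu]$. So it satisfies $\varphi(\alpha_\varphi,\kappa)$ by upward absoluteness. Hence $\alpha=\alpha_\varphi<\nu$, and $\alpha$ is countable in $L[\vec\nu,H]$.
\end{proof}

\section{Open Problems}\label{sec:open}

Theorem \ref{thm:equi} concerns sets of limit cardinals. To reach the successors of singular cardinals, we used Woodin cardinals, and we do not know whether they are needed.

\begin{question}
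What is the consistency strength of the statement that every unbounded set of cardinals below $\omega_{\omega_1}$ is $\SO$-stationary?
\end{question}

At limits of measurable cardinals, there is also a definable version of Fodor's lemma \cite[Theorem 4.7]{BL}. Our arguments do not give it in the model of Theorem \ref{thm:global}.

\begin{question}
Is it consistent that, for every uncountable limit cardinal $\kappa$ and every $\SO$-stationary $S\subseteq\kappa$, each regressive function on $\kappa$ that is $\Sigma_1$-definable from parameters in $\HH{\kappa}\cup\On$ is constant on a $\SO$-stationary subset of $S$?
\end{question}

\end{document}
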